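\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Long Alternating Paths on Bicolored Point Sets in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the ham-sandwich theorem, any $n$ red and $n$ blue points in general position in the plane admit a non-crossing alternating path with $n$ vertices. It has been an open problem whether this bound can be increased by a term that tends to infinity. We show that it can: there is always such a path with $n+\Omega(\sqrt n)$ vertices. Improvements of the trivial bound were previously known for points in convex position.

One of our tools is a partition of the plane into convex regions that are attached to the sides of a convex polygon and have prescribed differences between the numbers of blue and red points. Its existence is a conjecture of Soukup, with a necessary adjustment of the hypothesis.
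\end{abstract}

\section{Introduction}
\subsection{Previous Results}

Let $P$ be a set of $n$ red and $n$ blue points in the plane in general position, that is, with no three on a line. A \emph{non-crossing alternating path} (\emph{NAP}) on $P$ is a simple polygonal path whose vertices are points of $P$ and whose edges join points of different colors. How many vertices can such a path be guaranteed to have?

Abellanas et al.~\cite{abellanas99} proved that an NAP through all the points exists if a line separates the two colors. Together with the ham-sandwich theorem, this gives an NAP with at least $n$ vertices on every $P$. Whether $n$ can be replaced by $n+f(n)$ with $f$ unbounded is stated as an open problem by Cibulka, Kyn\v cl, M\'esz\'aros, Stola\v r and Valtr~\cite{cibulka}; see also Section~9.7 of the book of Brass, Moser and Pach~\cite{bmp}. As of November 2026, Soukup~\cite{soukup26} still lists the trivial bound as the best one known.

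Much more is known in convex position, the case originally considered by Erd\H os. Kyn\v cl, Pach and T\'oth~\cite{kpt} proved the lower bound $n+\Omega(\sqrt{n/\log n})$. Hajnal and M\'esz\'aros~\cite{hm} improved it to $n+\Omega(\sqrt n)$, and Mulzer and Valtr~\cite{mv} to $(1+\varepsilon)n$. Cs\'oka, Bl\'azsik, Kir\'aly and Lenger~\cite{csoka} found colorings with no NAP on more than $(4-2\sqrt2)n+o(n)$ vertices. These lower bounds work with the cyclic order of the points, which has no counterpart in a general set.

Outside convex position, the known results give an NAP through all the points in special configurations. These include double-chains whose chains have comparable sizes~\cite{cibulka}, sets whose colors are separated by a convex polygon with red vertices~\cite{abellanas99,soukup24}, and sets formed by bicolored pairs of twins~\cite{soukup26}.

\subsection{Our Results}

Section~\ref{s:main} contains the proof of our main result, which solves the problem above.

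\begin{theorem}\label{t:main}
There is a constant $c>0$ such that for all sufficiently large $n$, every set of $n$ red and $n$ blue points in general position in the plane admits a non-crossing alternating path with at least $n+c\sqrt n$ vertices.
\end{theorem}

We do not reach the linear improvement that is known in convex position, and we make no attempt to optimize $c$.

The proof uses the following partition theorem, which is proved independently in Section~\ref{s:partition}. A point is \emph{beyond} a side $e$ of a convex polygonal region if the line of $e$ strictly separates it from the interior of the region.

\begin{theorem}\label{t:partition}
Let $\Pi$ be a closed convex polygonal region, possibly unbounded, with sides $e_1,\dots,e_s$. Let $B$ be a finite set of blue points in the interior of $\Pi$, and let $R$ be a finite set of red points outside $\Pi$. Let $m_1,\dots,m_s$ be integers with sum $|B|-|R|$. Suppose that for every $J\subseteq\{1,\dots,s\}$, at least $-\sum_{i\in J}m_i$ red points are beyond some side $e_i$ with $i\in J$.

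Then the plane can be covered by closed convex regions $Q_1,\dots,Q_s$, any two of which are weakly separated by a line, and every point of $B\cup R$ can be assigned to one region containing it, so that for every $i$:
\begin{enumerate}
\item[(a)] $Q_i$ meets the line of $e_i$ exactly in $e_i$;
\item[(b)] the red points assigned to $Q_i$ are beyond $e_i$;
\item[(c)] the number of blue points assigned to $Q_i$ minus the number of red points assigned to $Q_i$ is $m_i$.
\end{enumerate}
\end{theorem}

The case with no red points is due to Garc\'ia and Tejel~\cite{gt}; see also Aurenhammer~\cite{aurenhammer}. Soukup~\cite{soukup24} proved the cases $s=3$ and $m_1=\dots=m_s=1$. He conjectured the general statement with the condition imposed only on cyclic intervals $J$. Other sets $J$ have to be included as well. For example, take a quadrilateral, one blue point, one red point beyond $e_1,e_2,e_3$, and $(m_1,\dots,m_4)=(-1,1,-1,1)$.

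\section{Proof of Theorem~\ref{t:main}}\label{s:main}

As in the convex case~\cite{kpt}, we play frequent changes of color against long monochromatic stretches. We draw a zigzag between the red points on the left of a line and the blue points on its right. Whenever the zigzag passes some blue points on the left, it can pick up one of them at no cost. So we gain many vertices unless these blue points come in large groups.

Most of the work is to exclude large groups. We show that if $P$ has no long NAP, then the convex region that the zigzag has not yet reached is always nearly balanced in color. Otherwise, we would find a long NAP that winds along the boundary of this region.

\subsection{Notation Used in the Proof}

Let $g$ be the smallest positive integer such that no NAP on $P$ has more than $n+g$ vertices. We assume that $n$ is large and that $g\le\sqrt n$, and we prove that $g=\Omega(\sqrt n)$. All constants in the $O$-notation are absolute. For $A\subseteq P$, let $\delta(A)$ be the number of red points of $A$ minus the number of blue points of $A$.

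Fix a vertex $o$ of $\conv P$. We apply a projective transformation that sends a line touching $\conv P$ only at $o$ to infinity, in such a way that every segment $op$ becomes the vertical ray going down from $p$. This does not affect which paths are non-crossing. The points of $P'=P\setminus\{o\}$ now have distinct $x$-coordinates, and we order them from left to right. A \emph{slab} is a set of consecutive points of $P'$. It is \emph{initial} if it contains the first point, and \emph{final} if it contains the last one. The words ``above'' and ``below'' are meant strictly.

Let a non-empty set of red points and a non-empty set of blue points be separated by a line $\lambda$, which we draw vertically. The \emph{top bridge} and the \emph{bottom bridge} are the edges of the upper and the lower convex hull of their union that cross $\lambda$. A point is \emph{above a bridge} if it is above the line of the bridge.

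\begin{obs}\label{o:bridge}
A segment that crosses $\lambda$ higher than the top bridge has an endpoint above the top bridge. In particular, if we delete an endpoint $u$ of the top bridge and both colors remain present, then $u$ is above the new top bridge. \qed
\end{obs}

The next lemma is the method of Abellanas et al.~\cite{abellanas99}. By symmetry, it also applies with top and bottom exchanged. In particular, the path may start at $o$ if $\lambda$ is vertical.

\begin{lemma}\label{l:zigzag}
Let $A\subseteq P'$ be a set whose colors are separated by $\lambda$, and let $u\in P$ be a point above the top bridge of $A$.
\begin{enumerate}
\item[(a)] If $\delta(A)=0$, then $A\cup\{u\}$ is covered by an NAP starting at $u$.
\item[(b)] Let $v\in P$ be a point of $\lambda$ below the bottom bridge of $A$. If the numbers of red and blue points allow an alternating path from $u$ to $v$ whose set of inner vertices is $A$, then there is a non-crossing one.
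\end{enumerate}
\end{lemma}

\begin{proof}
From the current point, go to the endpoint of the opposite color of the top bridge of the unvisited part of $A$. By Observation~\ref{o:bridge}, this step can be repeated until only one point of $A$ is left. We then go to that point and, in case~(b), on to $v$. The edge drawn in a repeated step lies above the line of the bridge, except for its endpoint. All the later edges lie on or below this line. Hence no crossing appears.
\end{proof}

\subsection{Slabs}

\begin{lemma}\label{l:slab}
Every slab $T$ satisfies $\delta(T)=O(g)$. Moreover, $T\cup\{o\}$ admits an NAP that starts at $o$ and has at least $|T|/2-O(g)$ vertices.
\end{lemma}

\begin{proof}
Let $T$ have $r$ red and $b$ blue points. There are as many red points among its first $b$ points as there are blue points among its last $r$ points. By Lemma~\ref{l:zigzag}, an NAP starting at $o$ visits all of them. The same holds with the colors exchanged. The numbers of points of $T$ on these two paths are
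\begin{equation}\label{e:two}
b+\delta(\text{first }b)=r-\delta(\text{last }r)
\quad\text{and}\quad
r-\delta(\text{first }r)=b+\delta(\text{last }b).
\end{equation}
So the second claim follows from the first.

Let $f(i)$ be the value of $\delta$ on the first $i$ points of $P'$, and set $f(2n)=f(2n-1)$. Consider an initial slab with $r$ red and $b$ blue points, so that $f(r+b)=r-b$. By~\eqref{e:two}, its two paths have $b+f(b)$ and $r-f(r)$ vertices, up to $O(1)$. The two paths in the complementary final slab have $n-b-f(n+b)$ and $n-r+f(n+r)$ vertices, up to $O(1)$. A path from the initial slab and a path from the final slab join at $o$ into an NAP. The four combinations show that each of
\begin{gather*}
f(b)-f(n+b),\qquad f(n+r)-f(r),\\
f(b)+f(n+r)-(r-b),\qquad (r-b)-f(r)-f(n+b)
\end{gather*}
is at most $g+O(1)$. Every $i\in\{0,\dots,n-1\}$ occurs as $b$ for some initial slab, and also as $r$. Hence there is $h=O(g)$ such that $|f(n+i)-f(i)|\le h$ for all such $i$, and every initial slab satisfies
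\begin{equation}\label{e:add}
|f(r)+f(b)-(r-b)|\le h.
\end{equation}

Let $\mu=\max|f|$ and $m=\lfloor\mu/2\rfloor$. By the symmetry of the colors, we may assume that $\mu=\max f$. Suppose that $m>7h$. We first show that $f$ stays close to $\mu$ on a long interval, and then that it cannot do so.

Choose $t\le n-1$ with $f(t)\ge\mu-h$, and note that $t\ge m$. Consider any initial slab with $t-m\le b\le t$. Since $f$ changes by at most $1$ in each step, \eqref{e:add} gives
\[
r-b\ge 2\mu-3h-(t-b)-|r-t|.
\]
For $r\le t$, this says that $2(t-b)\ge2\mu-3h$, which is impossible as $2(t-b)\le\mu$. Thus $r>t$, and the inequality gives $f(r+b)=r-b\ge\mu-2h$. The sizes of these slabs form an interval of at least $m+1$ integers. After subtracting $n$ if necessary, we obtain $i\le n-1$ with
\[
f(i)\ge\mu-3h\quad\text{and}\quad f(i+m)\ge\mu-3h.
\]

Now take an initial slab with $b=i$, and write $r=i+j$. Then $j=f(r+b)\le\mu$. By~\eqref{e:add}, we have $j\ge2f(i)-|j|-h$, and so $j\ge\mu-4h\ge m$. Using~\eqref{e:add} again, we get $f(i+j)\le j-f(i)+h\le4h$. Therefore $f(i+m)\le4h+\mu-m<\mu-3h$, a contradiction. We conclude that $\mu=O(g)$.
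\end{proof}

\subsection{Fences}

A \emph{fence} is a concave polygonal line that passes from right to left through points $v_1,\dots,v_t\in P'$, $t\ge1$, bends at each of $v_2,\dots,v_t$, and continues from $v_t$ to the left by a ray. We require that the line of the ray contain no other point of $P'$. The \emph{region} $\Pi$ of the fence is the closed convex region whose sides are the vertical ray $e_0=ov_1$, the segments $e_i=v_iv_{i+1}$ for $1\le i<t$, and the final ray $e_t$. We call $v_1,\dots,v_t$ the \emph{vertices} of the fence.

We now draw a path that uses the blue points inside $\Pi$, the red points outside $\Pi$, and all the vertices. Paths that follow a convex polygon with red vertices in this manner were constructed in~\cite{abellanas99,soukup24}.

\begin{lemma}\label{l:fence}
Let $S$ be an initial or a final slab that contains all $t$ vertices of a fence with region $\Pi$, and let $|S|\ge10t$. Let $G$ be obtained from $S\cap\Pi$ by removing the red vertices of the fence. Suppose that $\bigl||G|-|S|/2\bigr|\le1$, and that each of the sides $e_0,\dots,e_{t-1}$ has at least $t$ red points of $S$ beyond it. Then $\delta(G)\ge-O(g)$.
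\end{lemma}

\begin{proof}
We may assume that $\delta(G)<0$. Let $W=\{v_1,\dots,v_t\}$, let $B$ be the set of blue points of $G\setminus W$, and let $R$ be the set of red points of $S\setminus\Pi$. Then $|B|\ge|G|/2-t\ge t$.

For $i<t$, set $m_i=1$ if both endpoints of $e_i$ are red, $m_i=-1$ if both are blue, and $m_i=0$ otherwise. Set $m_t=0$. Then $\sum m_i=\delta(W)+O(1)$. The number of blue points in $G$ minus the number of red points in $S\setminus G$ equals $|G|$ minus the number of red points in $S$. By Lemma~\ref{l:slab}, this is $O(g)$. Hence $|B|-|R|=\sum m_i+O(g)$.

For every side with $m_i=-1$, reserve a point of $R$ beyond it, so that the reserved points are distinct. Then delete $O(g)$ unreserved points from $B\cup R$ to make $|B|-|R|=\sum m_i$. This is possible since $|B|\ge t$. The reserved points guarantee the hypothesis of Theorem~\ref{t:partition}, which gives regions $Q_0,\dots,Q_t$.

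The line of $e_i$ separates the red and the blue points assigned to $Q_i$, and it meets their convex hull only within $e_i$. For $i<t$, Lemma~\ref{l:zigzag}(b) covers these points by an NAP joining the endpoints of $e_i$. The points assigned to $Q_t$ are covered by an NAP starting at $v_t$, by Lemma~\ref{l:zigzag}(a). (Regions with at most one assigned point are trivial.) Each of these paths lies in its own region. Since any two regions are weakly separated by a line and $P$ is in general position, the paths together form an NAP starting at $o$. It contains all but $O(g)$ blue points of $G$, so it has at least $|G|-\delta(G)-O(g)$ vertices.

A vertical line separates this path from the slab $P'\setminus S$. We join it at $o$ with the path that Lemma~\ref{l:slab} provides for that slab, and obtain
\[
n+g\ge|G|-\delta(G)+\frac{2n-|S|}{2}-O(g)=n-\delta(G)-O(g).\qedhere
\]
\end{proof}

Lemma~\ref{l:fence} remains true if we exchange the colors, and also if we exchange left and right. Its first application supplies the points beyond the sides that we will need in its second application.

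\begin{lemma}\label{l:mixed}
For every $\varepsilon>0$ there is $\varepsilon'>0$ such that the following holds for large $n$. Let $S_0$ be an initial slab with at least $n$ points, and let $h$ be a non-vertical line. If at least $\varepsilon n$ points of $S_0$ lie above $h$, then at least $\varepsilon'n$ points of $S_0$ of each color lie above $h$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon\le1/100$. Set $\eta=\varepsilon^2/20$ and $\varepsilon'=\eta^2/2$. After moving $h$ upwards and perturbing it, we may assume that $h$ is in a generic position and that the set $Z$ of points of $S_0$ above $h$ has size $\lceil\varepsilon n\rceil$. Suppose that $Z$ has fewer than $\varepsilon'n$ blue points; the other color is symmetric.

By the pigeonhole principle, some slab $T\subseteq S_0$ with at most $\varepsilon n$ points contains at least $3\eta n$ red points of $Z$. Split $T$ into a left slab $T_1$ and a right slab $T_2$, each with at least $\eta n$ red points of $Z$.

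Suppose first that at least $n/3$ points lie to the left of $T$. Choose a slab $T'\subseteq T_1$ with at most $\eta n/10$ points that contains at least $\eta^2n$ red points of $Z$. By Lemma~\ref{l:slab}, $T'$ has more than $\varepsilon'n$ blue points, so $T'\not\subseteq Z$. Let $S_1$ be the initial slab that ends with $T'$, and let $v_1,v_2,\dots$ be the vertices of the upper hull of $S_1\setminus Z$, from right to left. They lie below $h$, and $v_1\in T'$.

Let $t$ be the largest index such that $v_1,\dots,v_t\in T'$ and all the segments $v_iv_{i+1}$ with $i<t$ have smaller slope than $h$. Complete $v_1,\dots,v_t$ to a fence by a ray whose slope is slightly smaller than the smaller of the slopes of $h$ and $v_tv_{t+1}$. The region $\Pi$ of this fence contains $S_1\setminus Z$. Over the $x$-range of $T'$, the fence runs below $h$, so $\Pi$ contains no point of $Z\cap T'$. Every point of $Z\cap T_2$ is beyond all of $e_0,\dots,e_{t-1}$, and $t\le\eta n/10$.

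Let $G_0$ be $P'\cap\Pi$ without the red vertices. Then $G_0=S_1\setminus E$, where $E$ contains $Z\cap T'$ and consists of points of $Z$ and red vertices. In particular, $|E|\le2\varepsilon n$.

We claim that some initial or final slab $S\supseteq T'\cup T_2$ satisfies $\bigl||G_0\cap S|-|S|/2\bigr|\le1$. If $|G_0|<n$, take the first $2|G_0|$ points. They include $T$, because $2|G_0|\ge2|S_1|-4\varepsilon n\ge|S_1|+\varepsilon n$. If $|G_0|\ge n$, then $G_0$ forms more than half of $P'$, but less than half of the final slab that begins with $T'$. Some final slab between these two is as required.

Lemma~\ref{l:fence} now gives $\delta(G_0\cap S)\ge-O(g)$. On the other hand, by Lemma~\ref{l:slab},
\[
\delta(G_0\cap S)=\delta(S_1\cap S)-\delta(E\cap S)\le O(g)-(\eta^2-\varepsilon')n.
\]
This is a contradiction for large $n$.

If fewer than $n/3$ points lie to the left of $T$, we use the mirror image of this construction inside $S_0$. Now $T'\subseteq T_2$, the slab $S_1$ consists of $T'$ and the points of $S_0$ to its right, and $G_0$ is $S_0\cap\Pi$ without the red vertices. Since $|G_0|\ge|S_0|-n/3-3\varepsilon n$, the set $G_0$ forms more than half of $S_0$. It forms less than half of the initial slab that ends with $T'$. We choose an initial slab $S$ between these two and reach the same contradiction.
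\end{proof}

\subsection{Regions Below a Cut}\label{s:regions}

Let $\sigma=Cg$, where $C$ is a large absolute integer constant to be fixed later. Let $L$ be the slab of the first $n+\sigma$ points, let $M$ be the slab of the next $\lfloor n/2\rfloor$ points, and let $\lambda$ be a vertical line between $L$ and $M$. Let $X$ be the set of red points of $L$, and let $Y$ be the set of blue points of $P'\setminus L$. Then
\begin{equation}\label{e:surplus}
|X|-|Y|\in\{\sigma,\sigma+1\}\quad\text{and}\quad 2|X|=n+\sigma+O(g),
\end{equation}
where the second relation follows from Lemma~\ref{l:slab} and its implicit constant does not depend on $C$.

For every $j\le n/10$, there is a line $c_j$ through a point of $X$ and a point of $Y$ that has exactly $j$ points of $X$ and $j$ points of $Y$ above it. To find it, take for each slope the line through the $(j+1)$-st highest point of $X$. As the slope increases, the number of points of $Y$ above this line goes from $|Y|$ to $0$, changing by one at a time.

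By Lemma~\ref{l:mixed}, there is a constant $0<\alpha\le1/100$ such that for $j\le\alpha n$, fewer than $n/20$ points of $L$ lie above $c_j$. Set
\[
j_1=\lfloor\alpha n\rfloor,\qquad j_0=\lfloor\alpha n/4\rfloor,\qquad \beta=\alpha/200,\qquad\gamma=\beta/10.
\]
We choose a line $c$, called the \emph{cut}, and an initial slab $I$ as follows.

\medskip
\noindent\emph{Case A: at least $\gamma n$ points of $M$ lie above $c_{j_1}$.} Set $c=c_{j_1}$ and $I=L$.

\smallskip
\noindent\emph{Case B: fewer than $\gamma n$ points of $M$ lie above $c_{j_1}$.} Set $c=c_{j_0}$, and let $I$ be an initial slab with exactly $n-1$ points below $c$.

\begin{obs}\label{o:caseB}
In Case~B, let $h$ be a non-vertical line that has fewer than $\alpha n/2$ points of $X$ and fewer than $\alpha n/2$ points of $Y$ above it. Then every point of $M$ on or above $h$ lies above $c_{j_1}$.
\end{obs}

\begin{proof}
More than $\alpha n/2$ points of $X$ lie above $c_{j_1}$, and so do more than $\alpha n/2$ points of $Y\setminus M$. In each of these two sets, some point is not above $h$. Thus $h$ is higher than $c_{j_1}$ somewhere to the left of $M$ and somewhere to the right of $M$, and hence also in between.
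\end{proof}

In Case~B, it follows that fewer than $n-1$ points of $L$ and more than $n-1$ points of $L\cup M$ lie below $c$. So $L\subseteq I\subseteq L\cup M$ in both cases.

A region $K$ is \emph{admissible} if it satisfies the following two conditions.
\begin{itemize}
\item $K$ is the intersection of the open half-plane below $c$ with finitely many open or closed lower half-planes, whose boundary lines meet $\lambda$ no higher than $c$ does.
\item $K$ contains all but at most $2\beta n$ of the points of $I$ that lie below $c$.
\end{itemize}
The number of half-planes is not restricted.

\begin{lemma}\label{l:admissible}
Every admissible region $K$ satisfies $\delta(K\cap I)=O(g)$.
\end{lemma}

\begin{proof}
Let $\Gamma=K\cap I$. In both cases, $0.9n\le|\Gamma|\le n-1$. Let $S_0$ be the slab of the first $2|\Gamma|-\lceil\beta n\rceil$ points. It contains $L\cup M$ and at least $n/4$ further points. In Case~B, it omits at most $5\beta n+2$ points of $P'$.

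Let $s$ be the largest slope of the lines that define $K$, including $c$. Follow the upper hull of $\Gamma$ from its rightmost point as long as the edges have slope smaller than $s$, and continue by a ray of slope $s$. The resulting line lies in $K$, and no point of $\Gamma$ is above it. After decreasing the slope of the ray very slightly, we get a fence whose region contains exactly the points of $\Gamma$.

We claim that every segment $e$ of this fence has at least $\gamma n$ points of $S_0$ beyond it. Suppose first that the slope of $e$ is at most the slope of $c$. Since $e$ is below $c$, all the points above $c$ that lie to the right of $I$ are beyond $e$. In Case~A, they include $\gamma n$ points of $M$. In Case~B, they include at least $j_0-\gamma n$ points of $Y$, of which at least $j_0-\gamma n-5\beta n-2\ge\gamma n$ belong to $S_0$.

Otherwise, the slope of $e$ lies between the slope of $c$ and $s$. Then some convex combination of two defining lines of $K$ is parallel to $e$, and no point of $K$ is above it. So the line of $e$ meets $\lambda$ no higher than $c$ does, and it runs below $c$ on the left of $\lambda$. All the points of $X$ above $c$ are then beyond $e$, and there are at least $j_0\ge\gamma n$ of them. This proves the claim.

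By Lemma~\ref{l:mixed}, there is a constant $0<\gamma'\le\beta/2$ such that every segment of the fence has at least $t_0=\lfloor\gamma'n\rfloor$ points of $S_0$ of each color beyond it. By Lemma~\ref{l:slab}, the same is true of the vertical side $e_0$.

If the fence has more than $t_0$ vertices, we shorten it. Keep the first $t_0$ vertices, and rotate a ray around $v_{t_0}$, starting just above $v_{t_0+1}$ and ending almost vertically downwards. At the start, the region contains $\Gamma$. At the end, it contains only a proper subset of $\Gamma$. We stop when it contains exactly $|\Gamma|$ points of $P'$.

In either case, we have a fence with at most $t_0$ vertices whose region contains a set $\Gamma'\subseteq I$ of exactly $|\Gamma|$ points. Let it have $t_r$ red and $t_b$ blue vertices. We apply Lemma~\ref{l:fence} to the set $G$ obtained from $\Gamma'$ by removing the red vertices, and to the slab $S\supseteq S_0$ of the first $2|G|$ points. Then we do the same with the colors exchanged. This gives
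\[
\delta(\Gamma')-t_r\ge-O(g)\qquad\text{and}\qquad\delta(\Gamma')+t_b\le O(g).
\]
Hence $t_r+t_b=O(g)$ and $\delta(\Gamma')=O(g)$. For large $n$, the first bound is smaller than $t_0$. So the fence was not shortened, and $\Gamma'=\Gamma$.
\end{proof}

\subsection{The Sweep}

We now construct the path. Let $p\in X$ and $q\in Y$ be the two points on the cut $c$. By Observation~\ref{o:bridge}, one of $p,q$ is below the bottom bridge of the part of $X\cup Y$ above $c$. Lemma~\ref{l:zigzag}(a) covers this part by an NAP ending at that point. Similarly, one of $p,q$ is above the top bridge of the part of $X\cup Y$ below $c$. If it is the other one of the two points, we add the edge $pq$.

We extend this path downwards in steps. At any moment, let $u\in X\cup Y$ be its current end, let $A$ be the set of unvisited points of $X\cup Y$ below $c$, and let $b$ be the line of the top bridge of $A$. We also keep a convex region $K$, which is initially the open half-plane below $c$. The following conditions hold before each step.
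\begin{enumerate}
\item[(1)] $K$ contains $A$, and it contains no visited point except possibly $u$.
\item[(2)] The path meets the convex hull of $\{u\}\cup\bigl((L\cup Y)\cap K\bigr)$ only in $u$.
\item[(3)] The point $u$ is above $b$.
\end{enumerate}

In a \emph{plain step}, we go from $u$ to the endpoint of the bridge that has the opposite color, and we intersect $K$ with the closed half-plane below $b$. As in Lemma~\ref{l:zigzag}, this preserves (1)--(3). The first step is always plain.

If the step is not the first one and some blue point $z\in L\cap K$ lies above $b$, we can make a \emph{collecting step} instead. It visits $z$ and ends at a point of $X$. There are two kinds.

\medskip
\noindent\emph{The point $u$ is red.} We go from $u$ to $z$ and then to the red endpoint of the bridge. We intersect $K$ with the closed half-plane below $b$. Both new edges lie above $b$, except for the new end of the path, so (1)--(3) are preserved.

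\medskip
\noindent\emph{The point $u$ is blue.} Then the previous step was plain. Let $b_0$ be the line used in that step. It passes through $u$ and through a point $r_0\in A\cap X$. The line $b$ is at least as high as $b_0$ at $r_0$, and lower than $b_0$ at $u$. The point $z$ is above $b$ and below $b_0$, so it lies to the right of $r_0$.

As $z$ is above $b$, it is a vertex of the upper hull of $A\cup\{z\}$. Let $r'$ be its left neighbor on this hull. It exists because of $r_0$, and it belongs to $X$. Let $h$ be the line $r'z$. This line is at least as high as $b_0$ at $r_0$, and lower than $b_0$ at $z$. Hence it runs below $b_0$ everywhere to the right of $z$. In particular, $u$ is above $h$, and $h$ meets $\lambda$ lower than $b_0$ does.

Let $b'$ be the line of the top bridge of $A\setminus\{r'\}$, and let $r$ be the red endpoint of this bridge. The line $b'$ is no higher than $b$ at $\lambda$, and no lower than $b$ at the blue point of $b$. So it is no higher than $b$ on the left of $\lambda$, and $z$ is above $b'$.

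We extend the path by $u,r',z,r$. We intersect $K$ with the open half-plane below $h$ and with the closed half-plane below $b'$. The edge $ur'$ lies above $h$ except for $r'$, and the edge $r'z$ lies on $h$. The edge $zr$ lies below $h$ except for $z$, and above $b'$ except for $r$. Thus the new edges do not cross each other, and they meet the new region $K$ only in $r$. They lie in the convex hull from~(2), so they do not cross the earlier edges either. Conditions (1) and (2) are preserved, and (3) follows from Observation~\ref{o:bridge}.

\medskip
Note that every line used in a step meets $\lambda$ lower than $c$ does. Note also that at most two points of $X$ leave $K$ in one step.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that we manage to make $\sigma$ collecting steps. We then continue with plain steps until $A$ loses one of its colors. At that point, the path contains all but at most one point of $X$, or it contains all but at most one point of $Y$ together with $\sigma$ other blue points. By~\eqref{e:surplus}, it has at least $2|X|-O(1)\ge n+\sigma-O(g)$ vertices. We fix the constant $C$ so that this number exceeds $n+g$. Hence it is impossible to make $\sigma$ collecting steps.

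Now make a collecting step whenever one is available, and a plain step otherwise. Say that a point of $I$ below $c$ is \emph{lost} when it leaves $K$. We stop after the first step in which the number of lost points reaches $\beta n$. By then, the path has visited at most $\beta n+4$ points of $X$ and at most $\beta n+4$ points of $Y$ below $c$. So $A$ contains both colors throughout, and all the steps are well defined.

Many points may be lost in the last step. For the purpose of counting, we therefore carry out its change of $K$ gradually. A new boundary line $h$ is introduced through the lines $(1-\tau)c+\tau h$, with $\tau$ growing from $0$ to $1$. The region only shrinks, and at most two points leave it at a time. We stop when between $\beta n$ and $\beta n+2$ points are lost. All the regions that have appeared up to this moment are admissible.

Let $D_i$ be the set of points lost in the $i$-th step, and let $D$ be the union of these sets. By Lemma~\ref{l:admissible},
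\[
\delta(D_i)=O(g)\ \text{ for every } i,\qquad\text{and}\qquad\delta(D)=O(g).
\]
We also have $|D\cap M|<\gamma n$. In Case~A, the set $D\cap M$ is empty. In Case~B, a point of $X\cup Y$ above a line used in some step is visited, or it lies on or above $c$. So each such line has at most $j_0+\beta n+5<\alpha n/2$ points of each of $X$ and $Y$ above it, and Observation~\ref{o:caseB} applies.

We count the blue points of $D\cap L$ in two ways. Since $|D|\ge\beta n$ and $\delta(D)=O(g)$, there are at least $\beta n/2-\gamma n-O(g)$ of them.

On the other hand, blue points of $L$ are lost only in the first step and in the collecting steps, that is, in at most $\sigma$ steps. Each $D_i$ contains at most two red points of $L$. As $\delta(D_i)=O(g)$, it contains at most $O(g)+|D_i\cap M|$ blue points. Altogether,
\[
\frac{\beta n}{2}-\gamma n-O(g)\le\sigma\cdot O(g)+\gamma n.
\]
Since $\gamma=\beta/10$ and $\sigma=Cg$, we get $n=O(g^2)$. Thus $g=\Omega(\sqrt n)$, and by the definition of $g$, some NAP on $P$ has $n+g$ vertices.
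\end{proof}

\section{Convex Partitions with Prescribed Differences}\label{s:partition}

In this section we prove Theorem~\ref{t:partition}. The regions are the cells of Aurenhammer's weighted skeleton~\cite{aurenhammer}, extended to the exterior of the polygon. Their weights come from a minimum-cost assignment, in the spirit of Aurenhammer, Hoffmann and Aronov~\cite{aha}.

\begin{proof}[Proof of Theorem~\ref{t:partition}]
Let $d_i$ be the signed distance from the line of $e_i$, positive in the interior of $\Pi$. Call a map $\varphi\colon B\cup R\to\{1,\dots,s\}$ \emph{feasible} if every red point $r$ satisfies $d_{\varphi(r)}(r)<0$, and every index $i$ receives exactly $m_i$ more blue points than red points.

A feasible map exists. By Hall's theorem, we can give every index $i$ with $m_i<0$ its own $-m_i$ red points beyond $e_i$. Each remaining red point is beyond some side, and we map it to the index of that side. Then $m_i$ plus the number of red points mapped to $i$ is non-negative for every $i$. These numbers sum to $|B|$, and we distribute the blue points accordingly.

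Choose a feasible map $\varphi$ that minimizes
\[
\sum_{b\in B}\log d_{\varphi(b)}(b)-\sum_{r\in R}\log|d_{\varphi(r)}(r)|.
\]
We form a directed multigraph on $\{1,\dots,s\}$ with the following arcs from $i$ to $j\ne i$.
\begin{itemize}
\item For every blue point $b$ with $\varphi(b)=i$, there is an arc of cost $\log d_j(b)-\log d_i(b)$. It stands for moving $b$ from $i$ to $j$.
\item For every red point $r$ with $\varphi(r)=j$ and $d_i(r)<0$, there is an arc of cost $\log|d_j(r)|-\log|d_i(r)|$. It stands for moving $r$ from $j$ to $i$.
\end{itemize}
Either move decreases the blue-minus-red difference at $i$ by one and increases it at $j$ by one. Its cost is the change of the minimized sum. The arcs of a simple directed cycle belong to distinct points, so making all their moves gives another feasible map. Hence no cycle has negative cost.

Let $u_i$ be the minimum cost of a directed path starting at $i$, where the path with no arcs is allowed. Then $u_i-u_j$ is at most the cost of any arc from $i$ to $j$. Set $w_i=\exp(u_i)$ and
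\[
Q_i=\{p\in\mathbb R^2: w_id_i(p)\le w_jd_j(p)\text{ for all }j\}.
\]
These closed convex regions cover the plane. A point with $d_i=0$ lies in $Q_i$ exactly when it lies in $\Pi$, which gives~(a). The regions $Q_i$ and $Q_j$ are weakly separated by the line $w_id_i=w_jd_j$.

It remains to check that every point $p$ lies in $Q_{\varphi(p)}$. For a blue point $b$ with $\varphi(b)=i$, its arcs give $w_id_i(b)\le w_jd_j(b)$ for all $j$. For a red point $r$ with $\varphi(r)=j$, its arcs give $w_i|d_i(r)|\le w_j|d_j(r)|$ whenever $d_i(r)<0$. This means that $w_jd_j(r)\le w_id_i(r)$, and the same inequality is trivial when $d_i(r)\ge0$. Properties (b) and (c) hold because $\varphi$ is feasible.
\end{proof}

\section{Open Problems}

The square root in Theorem~\ref{t:main} arises because a collecting step takes only one blue point from a group that may have size of order $g$. A stronger bound would require taking many points from many groups on a single path. In convex position, this is what the theorem of Mulzer and Valtr~\cite{mv} achieves, and we expect the same to be possible in general.

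\begin{conjecture}
There is $\varepsilon>0$ such that every set of $n$ red and $n$ blue points in general position admits a non-crossing alternating path with at least $(1+\varepsilon)n$ vertices.
\end{conjecture}

It would also be interesting to know whether convex position is asymptotically the worst case for this problem.

\end{document}
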